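\documentclass[letterpaper, oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\twc}{\underline{c}}
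\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dc}[1]{[\![#1]\!]}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Qu}{Qu}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\ev}{ev}

\title{On the based rings of two-sided cells in classical affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The based ring of a two-sided cell in an extended affine Weyl group is governed by a finite set with a group action and a central extension of each stabilizer. We compute this set for every cell in types $B$, $C$ and $D$ by a recursion on partitions, and we determine exactly when all the central extensions are trivial.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\renewcommand\contentsname{}
\tableofcontents

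\section{Introduction}

Our starting point is a conjecture of Lusztig \cite[10.5]{lus89}. Let $G$ be a simply connected almost simple group over $\bC$. Let $\twc$ be the two-sided cell of the extended affine Weyl group attached to a nilpotent element $e$, and let $F$ be the reductive centralizer of $e$. The conjecture describes the based ring $\cJ_{\twc}$ by means of $F$-equivariant vector bundles on the square of a finite set. Bezrukavnikov and Ostrik \cite{bo04} proved a version in which the stabilizers of points are replaced by central extensions, and these extensions can be nontrivial \cite{bdd23}. The set in question is the canonical basis $Y_e$ of the $K$-theory of the Springer fiber $\cB_e$ \cite{bl23}. These theorems do not say which stabilizers and extensions occur, or how often. The question about stabilizers is discussed in \cite{lus17}. In classical types, Do Kien Hoang \cite{hoa24} computed $Y_e$ when $e$ has at most four Jordan blocks.

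We compute $Y_e$, with its stabilizers and central extensions, for every nilpotent element in types $B$, $C$ and $D$ (Theorem \ref{thm:main}). This determines the based ring of every two-sided cell in these types. We also list the cells for which no nontrivial extension occurs (Theorem \ref{thm:crit}). For the symplectic group, they are those whose partition has at most two even parts.

The method grows out of an argument of Kim \cite{kim18}. To count the left cells of type $\tilde A$ fixed by an involution, he passes to the simple modules of the noncommutative Springer resolution. These form an actual basis of $K(\cB_e)$ permuted by the involution, so the number of fixed points is a trace and can be computed on $\cB_e$. We need the number of points fixed by a whole subgroup and carrying a prescribed extension, which is in general not a trace. We show that it is the dimension of a vector space over $\bF_2$ attached functorially to equivariant $K$-theory, and that it is additive under cutting $\cB_e$ into pieces. The pieces are then handled with Clifford algebras.

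Section \ref{sec:not} fixes notation, and Section \ref{sec:Y} recalls the set $Y_e$. In Section \ref{sec:main} we state the two theorems and compare them with earlier work. They are proved in Sections \ref{sec:proof} and \ref{sec:crit}, respectively.

\section{Notations and definitions}\label{sec:not}

\subsection{General setup}
Varieties are quasi-projective over $\bC$, and reductive groups may be disconnected. We identify $\mu_2$ with $\bF_2$ and write characters with values in $\mu_2$ additively.

Let $V$ be a symplectic or orthogonal space with isometry group $\Is(V)$, and put $n=\lfloor \dim V/2\rfloor$. We speak of type $C$ if $V$ is symplectic, and of type $B$ (resp. $D$) if $V$ is orthogonal of odd (resp. even) dimension. A positive integer is \emph{good} if it is even in type $C$, or odd in types $B$ and $D$. Otherwise it is \emph{bad}.

Let $e$ be a nilpotent element of $\fg=\operatorname{Lie}\Is(V)$ of Jordan type $\lambda=(1^{m_1}2^{m_2}\cdots)$. An $\mathfrak{sl}_2$-triple through $e$ gives a decomposition
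$$V=\bigoplus_{i\geq1} M_i\otimes S_i,$$
where $S_i$ is the simple $\mathfrak{sl}_2$-module of dimension $i$. The space $M_i$ has dimension $m_i$. It is orthogonal for good $i$ and symplectic for bad $i$. The centralizer of the triple in $\Is(V)$ is $Q_\lambda=\prod_i\Is(M_i)$. We put $V^{\mathrm g}=\bigoplus_{i\text{ good}}M_i$.

Let $X_\lambda$ be the $Q_\lambda$-variety of $e$-stable isotropic flags $V_1\subset\cdots\subset V_n$ with $\dim V_k=k$. Let $G$ be $Sp(V)$ or $Spin(V)$; whenever $G$ is mentioned, we assume that it is almost simple. The centralizer $F$ of the triple in $G$ maps to $Q_\lambda$. As an $F$-variety, $X_\lambda$ is the Springer fiber $\cB_e$ in types $B$ and $C$, and two copies of $\cB_e$ in type $D$.

\subsection{Twisted sets}
For a reductive group $H$, let $\Br(H)$ be the group of algebraic central extensions of $H$ by $\bC^\times$, written additively. We call its elements \emph{multipliers}. The multiplier of a projective representation of dimension $k$ is killed by $k$.

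A \emph{twisted $H$-set} is a finite $H$-variety $Y$ with multipliers $\psi_y\in\Br(H_y)$ on the stabilizers, compatible with conjugation. An \emph{$H$-algebra} is a finite-dimensional semisimple algebra $R=\prod_{y\in Y}\End(E_y)$ with an algebraic action of $H$. The group $H_y$ acts projectively on $E_y$, so $Y$ is a twisted $H$-set. This identifies equivariant Morita classes of $H$-algebras with isomorphism classes of twisted $H$-sets, and we use the two notions interchangeably.

Let $\sB(H)$ be the Grothendieck ring of twisted $H$-sets. It has a basis consisting of the conjugacy classes of pairs $(H',\psi)$, where $H'\subset H$ has finite index and $\psi\in\Br(H')$. We write $\{\psi\}$ for a point with multiplier $\psi\in\Br(H)$. For $\chi\colon H\to\mu_2$, we write $\dc{\chi}$ for two points permuted through $\chi$, with zero multipliers. The product $\dc{\chi}\xi$ depends only on the restriction of $\xi$ to $\ker\chi$. For two such characters, $(\chi,\chi')\in\Br(H)$ is the class of the cocycle $(-1)^{\chi(g)\chi'(h)}$. This pairing is bilinear and alternating.

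We call $H$ \emph{$2$-primary} if $H/H^\circ$ is a $2$-group and every multiplier of a subgroup of finite index has $2$-power order. The groups $F$, $Q_\lambda$ and $\prod_{i\text{ good}}O(M_i)$ are $2$-primary. Indeed, their component groups are $2$-groups, and $\Br(H^\circ)$ is dual to the fundamental group of the derived group of $H^\circ$, hence killed by $4$. Moreover, a multiplier of $H'$ which vanishes on $H^\circ$ has an induced projective representation of dimension $[H':H^\circ]$.

\subsection{Quadratic spaces}
Let $M$ be an orthogonal representation of $H$. Let $d(M)\colon H\to\mu_2$ be its determinant, and let $w(M)\in\Br(H)$ be the multiplier obtained from the double cover $Pin(M)\to O(M)$. In a Clifford algebra, odd elements coming from orthogonal subspaces anticommute. Hence
\begin{equation}\label{eq:w}
w(M\oplus N)=w(M)+w(N)+(d(M),d(N)).
\end{equation}
We have $w(M)=0$ if $\dim M\leq1$. If $M=E\oplus E^*$ with $E$ and $E^*$ isotropic and $H$-stable, then $d(M)=0$ and $w(M)=0$, since the spin module is $\bigwedge E$. This applies when $\dim M=2$ and $d(M)=0$. Put
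$$\br{M}=\begin{cases}\{w(M)\}&\text{if $\dim M$ is odd,}\\ \dc{d(M)}\{w(M)\}&\text{if $\dim M$ is even.}\end{cases}$$
For $M\neq0$, this is the class of the even Clifford algebra $\Cl_0(M)$, whose simple modules are the spin module or the two half-spin modules. We write $\Qu(M)\subset\bP(M)$ for the quadric of isotropic lines.

\subsection{Partitions}
We obtain $\lambda^{ii}$ from $\lambda$ by replacing two parts $i,i$ with $i-1,i-1$, and $\lambda^{i}$ by replacing one part $i$ with $i-2$. Zero parts are discarded. The union $\mu\cup\nu$ of partitions is taken with multiplicities.

\section{The discretization of a Springer fiber}\label{sec:Y}

Bezrukavnikov and Mirkovi\'c \cite[1.5]{bm13} construct a $G$-equivariant tilting vector bundle $\cE$ on the Grothendieck resolution $\tilde\fg$. Its restriction to the preimage of the Slodowy slice at $e$ is again tilting. Put $\cA=\End(\cE)^{\mathrm{op}}$, and let $R_e$ be the largest semisimple quotient of the fiber of $\cA$ at $e\in\fg$. It is an $F$-algebra.

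\begin{defn}
The \emph{discretization} of $\cB_e$ is the twisted $F$-set $Y_e$ of simple $R_e$-modules.
\end{defn}

The opposite algebra would give the opposite multipliers. This makes no difference here, as they will all turn out to be killed by $2$. The next result explains the role of $Y_e$; our proofs do not depend on it.

\begin{thm}[\cite{bo04}, {\cite[Section 8]{bl23}}]\label{thm:bo}
Let $\twc$ be the two-sided cell attached to $e$ in the semidirect product of the Weyl group and the weight lattice of $G$. Then $\cJ_{\twc}$ is isomorphic to the Grothendieck ring of finite-dimensional $F$-equivariant $R_e$-bimodules, with the basis $\{t_w\}_{w\in\twc}$ corresponding to the simple bimodules. The left cells in $\twc$ correspond to the $F$-orbits in $Y_e$.
\end{thm}

Thus the basis of $\cJ_{\twc}$ consists of the $F$-orbits of triples $(y,y',\rho)$, where $\rho$ is an irreducible projective representation of $F_y\cap F_{y'}$ with multiplier $\psi_y-\psi_{y'}$. The product is convolution.

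\begin{lem}\label{lem:center}
A central element $z\in G$ fixes every $y\in Y_e$, and its lifts are central in the extension $\psi_y$.
\end{lem}
\begin{proof}
Since $z$ acts trivially on $\tilde\fg$, its action on $\cE$ is given by a $G$-invariant unit $u\in\cA$. So $z$ acts on $\cA$ by conjugation with $u^{\pm1}$, and this element provides a lift of $z$ on each simple module $E_y$. As $u$ is invariant, it commutes with the projective action of $F_y$.
\end{proof}

\section{Main theorem and some remarks}\label{sec:main}

\subsection{Statement of the main theorem}
Let $I$ be the set of good integers up to some bound, chosen once and for all to be at least $\dim V$. Let $A=\bF_2^I$, with coordinate functions $d_i$. A multiplier of a subgroup $K\subset A$ is the same as an alternating form $\beta$ on $K$, namely its commutator. The product in $\sB(A)$ is
$$(K,\beta)(K',\beta')=[A:K+K']\,(K\cap K',\beta+\beta').$$
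Define
$$\sS=\sB(A)[\omega_i\mid i\in I]/(\omega_i^2-1).$$
Its basis elements $(K,\beta)\prod_{i\in J}\omega_i$, for $J\subset I$, are called \emph{symbols}. We put $\kappa_{i,m}=\omega_i$ for odd $m$, and $\kappa_{i,m}=\dc{d_i}\omega_i$ for even $m$. The ring homomorphism
$$\ev_\lambda\colon\sS\to\sB(Q_\lambda)$$
is given by pull-back along $(d(M_i))_{i\in I}\colon Q_\lambda\to A$ and by $\omega_i\mapsto\{w(M_i)\}$. In particular $\ev_\lambda(\kappa_{i,m_i})=\br{M_i}$.

Define $\hat\sS$ in the same way as $\sS$, with $A\times\mu_2$ in place of $A$. Let $p$ and $x$ be the projections to $A$ and $\mu_2$, and let $t$ generate $\mu_2$. We regard $\sS$ as a subring of $\hat\sS$ through $p$. We need two operations.
\begin{enumerate}[label=$\bullet$]
\item For good $i\geq2$, the ring homomorphism $\sigma_i\colon\sS\to\hat\sS$ is the substitution
$$d_j\mapsto d_j+x,\qquad\omega_j\mapsto\omega_j\{(d_j,x)\}\qquad\text{for }j\in\{i,i-2\}\cap I,$$
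with the other $d_j$ and $\omega_j$ unchanged. On $\sB(A)$, this means pull-back along the corresponding map $A\times\mu_2\to A$.
\item The map $\int\colon\hat\sS\to\sS$ is additive, commutes with the $\omega_i$, and satisfies
$$\int(K,\beta)=\begin{cases}
(p(K),\beta)&\text{if }t\notin K,\\
2\,(K\cap A,\beta)&\text{if }t\in K\text{ and }\beta(t,-)=0,\\
(A\cap\ker\beta(t,-),\beta)&\text{if }t\in K\text{ and }\beta(t,-)\neq0.
\end{cases}$$
In the first case $\beta$ is transported along $K\simeq p(K)$, and in the others it is restricted.
\end{enumerate}
Now define $y_\lambda\in\sS$ by $y_\lambda=1$ if $|\lambda|\leq1$, and otherwise by
\begin{equation}\label{eq:rec}
\begin{aligned}
y_\lambda={}&\sum_{i\text{ bad},\ m_i\geq2}m_i\,y_{\lambda^{ii}}
\ +\sum_{i\text{ good},\ m_i\geq2}(m_i-2+\kappa_{i,m_i})\,y_{\lambda^{ii}}\\
&+\sum_{i\geq2\text{ good},\ m_i\geq1}\int\big(1+\sigma_i(\kappa_{i,m_i+1})-\kappa_{i,m_i}\big)\,\sigma_i(y_{\lambda^{i}}).
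\end{aligned}
\end{equation}

\begin{thm}[Main theorem]\label{thm:main}
Let $e$ have Jordan type $\lambda$. The pull-back of $\ev_\lambda(y_\lambda)$ to $\sB(F)$ equals $[Y_e]$ in types $B$ and $C$, and $2[Y_e]$ in type $D$. Moreover, $\ev_\lambda(y_\lambda)$ is unchanged if an element $y_\mu$ on the right side of \eqref{eq:rec} is replaced by any element with the same image under $\ev_\mu$.
\end{thm}

Together with Theorem \ref{thm:bo}, this determines the based ring $\cJ_{\twc}$ up to isomorphism. We do not determine which triple $(y,y',\rho)$ belongs to a given element of $\twc$.

\subsection{Triviality of the central extensions}
When all multipliers of $Y_e$ vanish, Theorem \ref{thm:bo} describes $\cJ_{\twc}$ by ordinary equivariant vector bundles on $Y_e\times Y_e$, in the form predicted by Lusztig.

\begin{thm}\label{thm:crit}
Let $r$ be the number of good parts of $\lambda$, and let $m=\max_{i\textup{ good}}m_i$. All multipliers of $Y_e$ vanish if and only if
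\begin{enumerate}[label=\textup{(\alph*)}]
\item in type $C$: $r\leq2$;
\item in type $B$: $r\leq3$ or $m\geq r-1$;
\item in type $D$: $r\leq4$, or $m\geq r-2$, or the good parts are $a,a,b,b,c,c$ with $a>b>c$.
\end{enumerate}
\end{thm}

\begin{example}
Consider $\lambda=(2^r)$ in type $C$, so that $F=O_r$. Write $\omega=\omega_2$ and $D=\dc{d_2}$. The operator $\theta$ in the last line of \eqref{eq:rec} satisfies
\begin{align*}
&\theta(1)=2-\omega,\quad\theta(D)=\theta(D\omega)=1+\omega&&\text{for odd }r,\\
&\theta(1)=2-D\omega,\quad\theta(\omega)=2-2D+D\omega&&\text{for even }r.
\end{align*}
By Lemma \ref{lem:pair} below, after evaluation the recursion reads
$$y_{(2^r)}=2(r-1)(r-2+\kappa_{2,r})\,y_{(2^{r-2})}+\theta(y_{(2^{r-1})}).$$
For $r=1,\ldots,6$, the class of $Y_e$ is therefore
$$1,\quad 2+D,\quad 9+3\omega,\quad 48+6D+18D\omega,\quad 360+120\omega,\quad 2880+360D+1080D\omega.$$
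For instance, when $r=5$ the ring $\cJ_{\twc}$ consists of block matrices of size $360+120$. The entries are virtual representations of $O_5$ in the diagonal blocks, and virtual projective representations with the spin multiplier in the other two blocks.
\end{example}

\subsection{Relation to earlier results}
Xi determined $\cJ_{\twc}$ for the lowest cell \cite{xi90} and for all cells in type $\tilde A$ \cite{xi02}. The nontrivial extension for $\lambda=(2,2,2)$ in $Sp_6$ appears in \cite{bdd23} and \cite{qx22}. Parkinson \cite{par26} recently verified Lusztig's description for the second lowest cell in type $\tilde B_n$. Here $\lambda=(2,1^{2n-2})$, so his result agrees with Theorem \ref{thm:crit}(a). The work closest to ours is \cite{hoa24}. For at most four Jordan blocks, it constructs equivariant exceptional collections on a torus-fixed locus in $\cB_e$ and gives an algorithm for $Y_e$. We use exceptional collections only on projective spaces and quadrics, and no bound on the number of blocks is needed. Exceptional groups are not treated here.

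Several tools below are borrowed. The stratification behind \eqref{eq:rec} is that of Spaltenstein \cite[II.6]{spa82}; see \cite{kim19} for numerical recursions of this kind. Counting fixed points modulo $2$ is a twisted form of the Brauer construction for permutation modules \cite{bro85}. The comparison of varieties with semisimple algebras through $K$-theory follows \cite{swa85, pan94}, and the recovery of Brauer classes of prime power order from $K$-motives appears in \cite{tv16}.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Fixed points and equivariant $K$-theory}\label{sec:fix}
In this subsection and the next, $F$ may be any reductive group. Let $\cT(F)$ be the $(2,1)$-category of $F$-algebras, in which a morphism $T\to T'$ is a finite-dimensional equivariant $(T',T)$-bimodule. It is semiadditive, with direct sum given by the product of algebras. Let $\cD(F)$ be the stable $\infty$-category of functors from $\cT(F)$ to spectra that preserve finite products.

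Suppose we are given a homomorphism $H\to F$ of reductive groups, an $H$-variety $X$ and an $H$-algebra $R$. Define $\bK(H,X,R)\in\cD(F)$ by sending $T$ to the Quillen $K$-theory spectrum of the abelian category of $H$-equivariant coherent $\cO_X\otimes R\otimes T$-modules. Bimodules act by tensor product, which is exact. We abbreviate
$$\bK(X)=\bK(F,X,\bC),\qquad\bK(R)=\bK(F,\mathrm{pt},R).$$
For a twisted $F$-set $Y$, a reductive subgroup $C\subset F$ and $\psi\in\Br(C)$, put
$$Y^{C,\psi}=\{y\in Y\mid C\subset F_y,\ \psi_y|_C=\psi\}.$$
The following proposition takes the place of the trace computation in \cite{kim18}.

\begin{prop}\label{prop:marks}
Suppose that $F$ is $2$-primary.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $R,R'$ be $F$-algebras with twisted sets $Y,Y'$. If $\bK(R')$ is a direct summand of $\bK(R)$, then $|Y'^{\,C,\psi}|\leq|Y^{C,\psi}|$ for all $(C,\psi)$.
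\item If an object of $\cD(F)$ has a finite filtration with quotients $\Sigma^{n_j}\bK(R_j)$, then the element $\sum_j(-1)^{n_j}[R_j]$ of $\sB(F)$ depends only on this object.
\end{enumerate}
\end{prop}
\begin{proof}
Since $F$ is reductive, equivariant $R\otimes T$-modules form a semisimple category. Its $K$-theory is thus the group completion of its groupoid of objects. So $\bK(R)$ is the group completion of the functor corepresented by $R^{\mathrm{op}}$. On a semiadditive category, a product-preserving functor to spaces lifts uniquely to commutative monoids \cite[Section 2]{ggn15}. The Yoneda lemma therefore gives
\begin{equation}\label{eq:yoneda}
\Hom(\bK(R),\Sigma^k\bK(R'))=\pi_{-k}\big(\bK(R')(R^{\mathrm{op}})\big).
\end{equation}
This vanishes for $k>0$. For $k=0$ it is the Grothendieck group of equivariant $(R',R)$-bimodules, and composition is the tensor product. Let $\mathcal H$ be the full additive subcategory of the homotopy category formed by the objects $\bK(R)$.

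Fix $(C,\psi)$. Write a bimodule as
$$P=\bigoplus_{y'\in Y',\,y\in Y}E_{y'}\otimes P(y',y)\otimes E_y^*.$$
Attach to it the matrix of the numbers $\dim P(y',y)$ modulo $2$, with $y'\in Y'^{\,C,\psi}$ and $y\in Y^{C,\psi}$. We claim that this makes $\bK(R)\mapsto\bF_2[Y^{C,\psi}]$ an additive functor on $\mathcal H$. Only composition needs to be checked. The $(y'',y)$-entry for $P'\otimes_{R'}P$ is
$$\sum_{y'\in Y'}\dim P'(y'',y')\,\dim P(y',y).$$
As $C$ fixes $y$ and $y''$, the summand is constant on $C$-orbits. The group $C$ acts on $Y'$ through a $2$-group, so only its fixed points contribute modulo $2$. If $y'$ is fixed, then $P(y',y)$ is a projective representation of $C$ with multiplier $\psi_y-\psi_{y'}$. This multiplier has $2$-power order, so $\dim P(y',y)$ is even unless $y'\in Y'^{\,C,\psi}$. The claim follows, and it implies (a).

For (b) we use a theorem of Bondarko \cite[4.3.2, 5.2.2, 5.3.1]{bon10}. Suppose that a full additive subcategory $\mathcal H$ of an idempotent complete triangulated category satisfies $\Hom(\mathcal H,\Sigma^k\mathcal H)=0$ for all $k>0$. Then the Grothendieck group of the thick subcategory generated by $\mathcal H$ is the split Grothendieck group of the idempotent completion of $\mathcal H$. By \eqref{eq:yoneda} this applies here. Our functor extends to the idempotent completion. Hence, if $Y_j$ is the twisted set of $R_j$, the integer $\sum_j(-1)^{n_j}|Y_j^{C,\psi}|$ depends only on the filtered object.

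These integers determine an element of $\sB(F)$. Indeed, suppose that $(C,\psi)$ occurs in a nonzero element of $\sB(F)$, with $[F:C]$ as small as possible. No other basis element that occurs contributes to the count for $(C,\psi)$, so this count is nonzero.
\end{proof}

\subsection{Models}

\begin{defn}
Let $Q$ be a reductive group and $X$ a $Q$-variety. A \emph{model} of $X$ is a finite list of $Q$-algebras $R_j$ and integers $n_j$ with the following property. For all homomorphisms $F\leftarrow H\to Q$ of reductive groups, all $H$-varieties $Z$ and all $H$-algebras $R$, the object $\bK(H,Z\times X,R)$ has a finite filtration with quotients $\Sigma^{n_j}\bK(H,Z,R\otimes R_j)$. The \emph{class} of the model is $\sum_j(-1)^{n_j}[R_j]\in\sB(Q)$.
\end{defn}

Models pull back along homomorphisms of groups. If $Q$ is $2$-primary, all models of $X$ have the same class by Proposition \ref{prop:marks}(b). By an \emph{affine tower} we mean a composition of equivariant torsors under equivariant vector bundles.

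\begin{lem}\label{lem:model}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $X'\subset X$ be closed and $Q$-stable. If two of $X'$, $X$, $X\setminus X'$ have models, then the third has a model made of the same algebras, and the classes are additive.
\item The source and the target of an affine tower have the same models.
\item Let $\pi\colon\tilde S\to S$ be a projective $Q$-morphism, with $\tilde S$ smooth and $S$ affine, and let $o\in S$ be a fixed point. Let $\cE$ be an equivariant tilting bundle on $\tilde S$. Let $R_o$ be the largest semisimple quotient of the fiber of $\Lambda=\End(\cE)^{\mathrm{op}}$ at $o$. Then $(R_o,0)$ is a model of $\pi^{-1}(o)$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) follow from localization and homotopy invariance for the $K$-theory of equivariant coherent sheaves \cite{tho87}. These theorems remain true with coefficients in $R\otimes T$. Indeed, the category of equivariant modules is a product over the orbits of the corresponding twisted set. Each factor is a weight component of the category of sheaves equivariant for a central extension of a stabilizer. All the functors involved are natural in $T$.

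For (c), consider the adjoint functors $\cE\otimes^L_\Lambda-$ and $R\pi_*\mathcal{H}om(\cE,-)$. They relate equivariant $R\otimes T$-modules on $Z\times\tilde S$ to equivariant $\Lambda\otimes R\otimes T$-modules on $Z\times S$. They preserve bounded coherent complexes, because $\Lambda$ has finite global dimension and $\pi$ is proper. The unit and the counit are isomorphisms: this can be checked locally on $Z$ after forgetting $H$ and $R\otimes T$, where it is the tilting equivalence up to flat base change. The equivalence is natural in $T$ and compatible with restriction to $S\setminus\{o\}$. Localization and d\'evissage now give $\bK(H,Z\times\pi^{-1}(o),R)\simeq\bK(H,Z,R\otimes R_o)$.
\end{proof}

We also write $x$ for the sign representation of $\mu_2$, regarded as an orthogonal line. For an orthogonal space $M\neq0$, let $\Sph(M)$ be the variety of unit vectors, with $\mu_2$ acting by $-1$.

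\begin{cor}\label{cor:models}
The Springer fiber $\cB_e$ has the model $(R_e,0)$. Moreover, if $\dim M=m\geq1$, there are models with the following classes:
\begin{align*}
\bP(M)&:\quad m&&\text{for }GL(M),\\
\Qu(M)&:\quad m-2+\br{M}&&\text{for }O(M),\\
\Sph(M)&:\quad 1+\br{M\oplus x}-\br{M}&&\text{for }O(M)\times\mu_2.
\end{align*}
They involve only the algebras $\bC$, $\Cl_0(M)$ and $\Cl_0(M\oplus x)$. For $m\geq2$ we have $\bK(\Qu(M))\simeq\bK(\bC^{m-2}\times\Cl_0(M))$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:model}(c) to the Slodowy slice, and to Beilinson's tilting bundle $\bigoplus_{k=0}^{m-1}\cO(k)$ on $\bP(M)$.

For $m\geq3$, let $\mathcal U$ be the image of the Clifford multiplication $\cO(-1)\otimes\Cl_1(M)\to\cO\otimes\Cl_0(M)$ on $\Qu(M)$. It is an $O(M)$-equivariant sum of spinor bundles with endomorphism algebra $\Cl_0(M)$ \cite{swa85}. The spinor bundles and $\cO,\ldots,\cO(m-3)$ form a full strong exceptional collection \cite{kap88}. So $\mathcal U\oplus\bigoplus_{k=0}^{m-3}\cO(k)$ is tilting, and the corresponding semisimple algebra is $\bC^{m-2}\times\Cl_0(M)$. For $m=2$ the quadric is the spectrum of $\Cl_0(M)$, and for $m=1$ it is empty.

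Finally, $\Sph(M)\simeq\Qu(M\oplus x)\setminus\Qu(M)$, so Lemma \ref{lem:model}(a) applies.
\end{proof}

If $R'$ is a $(Q\times\mu_2)$-algebra, then the crossed product $R'\rtimes\mu_2$ is a $Q$-algebra. When $\mu_2$ acts trivially on $Z$ and $R$ and maps trivially to $F$, we have
\begin{equation}\label{eq:cross}
\bK(H\times\mu_2,Z,R\otimes R')=\bK(H,Z,R\otimes(R'\rtimes\mu_2)).
\end{equation}
Extend $\ev_\lambda$ to a homomorphism $\hat\sS\to\sB(Q_\lambda\times\mu_2)$ in the evident way.

\begin{lem}\label{lem:int}
For $s\in\hat\sS$ we have $\ev_\lambda(s)\rtimes\mu_2=\ev_\lambda(\int s)$.
\end{lem}
\begin{proof}
The crossed product commutes with tensoring by $Q_\lambda$-algebras and with pull-back along $Q_\lambda\to A$. So it suffices to compute it on a twisted $(A\times\mu_2)$-set $(K,\beta)$. If $t\notin K$, then $\mu_2$ acts freely and the crossed product is the quotient $(p(K),\beta)$. If $t\in K$, each simple module extends to the crossed product in two ways, which differ by the sign of $t$. An element $a\in K\cap A$ exchanges the two extensions exactly when $\beta(t,a)\neq0$. The stabilizer of an extension acts on it with multiplier $\beta$. This gives the other two cases.
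\end{proof}

\subsection{The recursion}
Write $Q=Q_\lambda$. We prove by induction on $|\lambda|$ that
\begin{equation}\label{eq:claim}
X_\lambda\text{ has a model of class }\ev_\lambda(y_\lambda)\text{ whose algebras are evaluations of symbols.}
\end{equation}
If $|\lambda|\leq1$, then $X_\lambda$ is a point. Otherwise consider the map sending a flag to its line $V_1\subset\ker e$.

The centralizer of $e$ in $\Is(V)$ is $C_e=Q\ltimes U$ with $U$ unipotent. Identify $\ker e$ with $\bigoplus_iM_i$ by choosing highest weight vectors in the $S_i$. The $U$-orbit of a nonzero $v\in M_i$ is $v+\bigoplus_{j>i}M_j$. Indeed, it is closed in this affine space because $U$ is unipotent, and it is open because $\operatorname{Lie}U$ induces all linear maps $M_i\to M_j$ for $j>i$. So every $C_e$-orbit of isotropic lines in $\ker e$ contains a line $\ell$ in some $M_i$, which is unique up to $Q$. For $i\geq2$, every line in $M_i$ is isotropic as a line in $V$.

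The fiber over $\ell$ is $X_\mu$, where $\mu$ is the Jordan type of $e$ on $\ell^\perp/\ell$. Let $M'_j$ be the multiplicity spaces for $\mu$, and let $L\subset Q$ be a Levi factor of the stabilizer of $\ell$. There are three kinds of orbits.
\begin{enumerate}
\item The integer $i$ is bad. Then $L$ preserves a decomposition $M_i=\ell\oplus\ell^*\oplus M_i'$. We have $\mu=\lambda^{ii}$ and $M'_{i-1}=M_{i-1}\oplus\ell\oplus\ell^*$.
\item The integer $i$ is good and $\ell$ is isotropic in $M_i$. The description is the same as in (1).
\item The integer $i\geq2$ is good and $\ell$ is not isotropic in $M_i$. Then $M_i=\ell\oplus M_i'$, $\mu=\lambda^i$ and $M'_{i-2}=M_{i-2}\oplus\ell$.
\end{enumerate}
The other multiplicity spaces do not change, and an index $0$ is ignored. These formulas describe the homomorphism $L\to Q_\mu$ through which $L$ acts on the fiber.

The stabilizer of $\ell$ in $C_e$ is $Q_\ell\ltimes U_\ell$, so $L$ is also a Levi factor of it. Hence $C_e\times^LX_\mu$ is an affine tower over the part of $X_\lambda$ lying above the orbit of $\ell$. It is also a vector bundle over $Q\times^LX_\mu$, by means of $U\simeq\operatorname{Lie}U$. By Lemma \ref{lem:model}(a) and (b), it suffices to find models of the varieties $Q\times^LX_\mu$ and add their classes.

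By descent,
$$\bK(H,Z\times(Q\times^LX_\mu),R)\simeq\bK(H\times L,Z\times Q\times X_\mu,R).$$
Apply the model of $X_\mu$ given by the induction hypothesis. It filters this object by shifts of objects
$$\bK_s=\bK(H\times L,Z\times Q,R\otimes\ev_\mu(s)),$$
where $s$ is a symbol and $L$ acts on $\ev_\mu(s)$ through $Q_\mu$. Let $\theta\colon\sS\to\sS$ be the operator applied to $y_\mu$ in the corresponding term of \eqref{eq:rec}. We claim that $\bK_s$ is filtered by shifts of objects $\bK(H,Z,R\otimes R_j)$, where the $R_j$ are evaluations of symbols, independent of $(F,H,Z,R)$, with alternating sum $\ev_\lambda(\theta s)$.

In cases (1) and (2), formula \eqref{eq:w} shows that $M_j$ and $M'_j$ have the same invariants $d$ and $w$ on $L$, for every good $j$. So $\ev_\mu(s)$ and $\ev_\lambda(s)$ are isomorphic as twisted $L$-sets. The latter comes from a $Q$-algebra, and the map $(g,a)\mapsto(g,ga)$ trivializes the associated bundle of algebras on $Q/L$. Thus
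$$\bK_s\simeq\bK(H,Z\times Q/L,R\otimes\ev_\lambda(s)).$$
The variety $Q/L$ is an affine tower over $\bP(M_i)$ in case (1), and over $\Qu(M_i)$ in case (2). The claim follows from Corollary \ref{cor:models}.

In case (3), embed $L$ in $Q\times\mu_2$ using its action on $\ell$. Then $\ell=x$ as a representation of $L$, and $(Q\times\mu_2)/L=\Sph(M_i)$. For $j\in\{i,i-2\}\cap I$, formula \eqref{eq:w} gives on $L$
$$d(M_j')=d(M_j)+x,\qquad w(M_j')=w(M_j)+(d(M_j),x).$$
So $\ev_\mu(s)$ and $\ev_\lambda(\sigma_is)$ are isomorphic as twisted $L$-sets. Pull back along the $\mu_2$-torsor $Q\times\mu_2\to Q$, and then divide by $L$ as before. This gives
$$\bK_s\simeq\bK(H\times\mu_2,Z\times\Sph(M_i),R\otimes\ev_\lambda(\sigma_is)).$$
Since $\br{M_i\oplus x}=\ev_\lambda(\sigma_i\kappa_{i,m_i+1})$, the claim follows from Corollary \ref{cor:models}, formula \eqref{eq:cross} and Lemma \ref{lem:int}.

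Now take $F=H=Q$, $Z=\mathrm{pt}$ and $R=\bC$. Two sums of symbols with the same image under $\ev_\mu$ give isomorphic sums of objects $\bK_s$. By Proposition \ref{prop:marks}(b), the element $\ev_\lambda(\theta y)$ therefore depends only on $\ev_\mu(y)$, for every $y\in\sS$. This is the second assertion of Theorem \ref{thm:main}. It also shows that our model of $Q\times^LX_\mu$ has class $\ev_\lambda(\theta y_\mu)$. Summing over the orbits proves \eqref{eq:claim}.

Finally, let $F$ again be the centralizer of the triple in $G$, and pull this model back to $F$. By Corollary \ref{cor:models}, $X_\lambda$ has a second model, of class $[Y_e]$ in types $B$ and $C$ and of class $2[Y_e]$ in type $D$. As $F$ is $2$-primary, the two classes agree. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:crit}: fixed loci and quadrics}\label{sec:crit}

\subsection{Torus-fixed loci}
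The $\mathfrak{sl}_2$-triple defines a grading of $V$ in which $e$ has degree $2$. It gives an action of $\bC^\times$ on $X_\lambda$ commuting with $Q_\lambda$. The next lemma combines the decomposition used in \cite{dlp88} with a splitting argument from \cite{kar01}.

\begin{lem}\label{lem:bb}
Let $H$ be a reductive group mapping to $Q_\lambda$, and let $T_0\subset Q_\lambda$ be a torus commuting with its image. Then $X_\lambda^{\bC^\times\times T_0}$ is smooth and projective, and $\bK(X_\lambda)\simeq\bK(X_\lambda^{\bC^\times\times T_0})$ in $\cD(H)$.
\end{lem}
\begin{proof}
Let $\tilde S$ be the smooth variety of pairs consisting of an element of the Slodowy slice and a complete isotropic flag stable under it. The usual contracting action of $\bC^\times$ on the slice lifts to $\tilde S$. Choose a generic cocharacter of $\bC^\times\times T_0$ which still contracts the slice to $e$. Its fixed locus in $\tilde S$ is $X_\lambda^{\bC^\times\times T_0}$, which is therefore smooth. The points of $\tilde S$ having a limit in the opposite direction are exactly those of $X_\lambda$.

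By the theorem of Bia\l ynicki-Birula, $X_\lambda$ has a filtration by closed $H$-stable subvarieties whose strata $X_k^-$ are affine fibrations over unions $X_k$ of fixed components. Filtering the fiber coordinates by weight shows that these fibrations are affine towers. Let $\Gamma_k$ be the closure of the graph of $X_k^-\to X_k$ in $X_\lambda\times X_k$. Since $X_k$ is smooth and projective, we can take the derived pull-back from $X_k$ to $\Gamma_k$ and then push forward to the closure of $X_k^-$. After restriction to $X_k^-$, this is the equivalence $\bK(X_k)\simeq\bK(X_k^-)$. Thus all the localization sequences split.
\end{proof}

The following formula is an analogue of \cite[Proposition 5.1]{kim18}.

\begin{lem}\label{lem:pair}
If $\lambda=\mu\cup(k,k)$ with $k$ bad, then $\ev_\lambda(y_\lambda)=2^k\binom nk\ev_\lambda(y_\mu)$.
\end{lem}
\begin{proof}
Both sides are pulled back from the direct factor $H=\prod_{i\text{ good}}O(M_i)$, so we may restrict to $H$. Let $T_0=\bC^\times$ act with weights $1$ and $-1$ on two dual Jordan blocks of size $k$, and trivially on their orthogonal complement. A $T_0$-fixed flag takes $k$ of its $n$ steps in these two blocks, and each of these steps is determined by the choice of a block. So $X_\lambda^{T_0}$ consists of $2^k\binom nk$ copies of $X_\mu$. Apply Lemma \ref{lem:bb} to $X_\lambda$ with the torus $T_0$, and to $X_\mu$ with the trivial torus. The result follows from \eqref{eq:claim} and Proposition \ref{prop:marks}(b).
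\end{proof}

By a \emph{segment} we mean a summand $N=M_a\oplus M_{a+2}\oplus\cdots\oplus M_b$ of $V^{\mathrm g}$.

\begin{lem}\label{lem:segment}
If $N$ is a segment with $\dim N\geq3$, then $\bK(\Cl_0(N))$ is a direct summand of $\bK(X_\lambda)$ in $\cD(F)$.
\end{lem}
\begin{proof}
A $\bC^\times$-fixed flag is graded, and the sequence of degrees of the lines $V_k/V_{k-1}$ is locally constant on the fixed locus. We prescribe this sequence in three stages.

First take $m_b$ steps of degree $b-1$, provided that $b>a$. An $e$-stable subspace concentrated in one degree lies in $\ker e$, so these steps amount to a complete flag in $M_b$. On $V_{m_b}^\perp/V_{m_b}$, all parts $b$ have become $b-2$, and the induced grading is that of an $\mathfrak{sl}_2$-triple. Repeat this with $b-2,\ldots,a+2$. The multiplicity space of the part $a$ is now $N$.

Next take steps of degrees $a-1,a-3,\ldots,1-a$. The vector of degree $1-a$ in the resulting subspace is killed by $e^a$, so it is a lowest weight vector. Hence this subspace is $\ell\otimes S_a$ for a line $\ell\subset N$. It is isotropic exactly when $\ell\in\Qu(N)$.

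Finally, take all positive degrees of the remaining space in weakly decreasing order, followed by zeros. These steps amount to a complete flag in each positive degree and a complete isotropic flag in degree $0$. In type $D$ the part of degree $0$ is nonzero, and we keep only the flags for which $V_n$ lies in one fixed family.

We obtain an $F$-stable union $X'$ of fixed components with a smooth projective map $f\colon X'\to\Qu(N)$. Its fibers are products of connected flag varieties, so $Rf_*\cO=\cO$. By the projection formula, $\bK(\Qu(N))$ is a summand of $\bK(X')$. Now use Corollary \ref{cor:models} and Lemma \ref{lem:bb}.
\end{proof}

\subsection{The conditions are necessary}
Suppose that $\lambda$ is not in the list of Theorem \ref{thm:crit}. We first find a segment $N$ with $\dim N\geq3$ whose complement $N'$ in $V^{\mathrm g}$ has dimension at least $2$ in type $B$ and at least $3$ in type $D$.

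In type $C$ take $N=V^{\mathrm g}$. In types $B$ and $D$, if $m\geq3$, take a good $M_i$ of dimension $m$. If $m\leq2$, some initial segment has dimension $3$ or $4$, which suffices for $r\geq7$. There remain the cases $r=5,6$ with $m\leq2$. Some good multiplicity is then $1$, since the pattern $a,a,b,b,c,c$ is excluded. Among the nonzero good multiplicities, either all are $1$ or some $1$ is adjacent to a $2$. In both cases there is a segment of dimension $3$.

Choose an orthogonal basis of $V^{\mathrm g}$ adapted to the $M_i$. Index it by $1,2,\ldots$ in $N$ and by $1',2',\ldots$ in $N'$. For a set $J$ of indices, let $g_J\in Q_\lambda$ change the signs of the corresponding vectors. Put
\begin{align*}
J_1&=\{1,2\},&J_2&=\{2,3\}&&\text{in type }C,\\
J_1&=\{1,2,1',2'\},&J_2&=\{2,3,2',3'\}&&\text{in types $B,D$ if }\dim N'\geq3,\\
J_1&=\{1,1'\},&J_2&=\{2,2'\}&&\text{in type $B$ if }\dim N'=2.
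\end{align*}
In the orthogonal cases, $|J_1|$, $|J_2|$ and $|J_1\cap J_2|$ are even. So in all cases $g_{J_1}$ and $g_{J_2}$ have commuting lifts in $F$, which generate a finite abelian group $C$. On the other hand, their lifts to $Pin(N)$ anticommute. Thus $\psi=w(N)|_C$ is nonzero.

The group $C$ fixes the points of $\br{N}$, because $d(N)|_C=0$ in the first two cases and $\dim N$ is odd in the third. Also, $\bK(X_\lambda)$ is a sum of one or two copies of $\bK(R_e)$. By Lemma \ref{lem:segment} and Proposition \ref{prop:marks}(a), the set $Y_e^{C,\psi}$ is nonempty. Hence some multiplier of $Y_e$ is nonzero.

\subsection{The conditions are sufficient}
By Theorem \ref{thm:main}, each $\psi_y$ is the sum of an alternating form on the image of $F_y$ in $A$ and some of the classes $w(M_i)$. In types $B$ and $D$, the $Q_\lambda$-module $V$ has the form $V^{\mathrm g}\oplus E\oplus E^*$. So $d(V^{\mathrm g})=d(V)$ and $w(V^{\mathrm g})=w(V)$, and both vanish on $F\subset Spin(V)$.

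Suppose that $r\leq1$ in type $C$, or that $m\geq r-1$ in types $B,D$. Then the image of $F$ in $A$ has order at most $2$, so it carries no nonzero alternating form. Each $w(M_i)$ vanishes on $F$, either because $m_i\leq1$ or because it equals $w(V)$ by \eqref{eq:w}. Thus $\psi_y=0$. If $r=3$ and $m=1$ in type $B$, the image of $F$ in $A$ has order $4$. Its only nonzero alternating form is $w(V)$, so again $\psi_y=0$.

Suppose next that $r=2$ in type $C$, or that $m=r-2$ in type $D$. Let $N'$ be $V^{\mathrm g}$ in the first case, and the complement in $V^{\mathrm g}$ of a good $M_i$ of dimension $m$ in the second. Then $\dim N'=2$, and in the second case $w(M_i)=w(N')$ on $F$. A nonzero alternating form can occur only when $N'$ is a sum of two multiplicity spaces, and it is then $w(N')$. So $\psi_y$ is $0$ or $w(N')$. Assume the latter, and let $z\in G$ be a central element acting on $V$ by $-1$. In $Pin(N')$, the commutator of the lifts of $z$ and $g$ is the determinant of $g$ on $N'$. By Lemma \ref{lem:center}, $d(N')$ vanishes on $F_y$. Hence so does $w(N')$.

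The remaining cases are in type $D$, with $r=4$ or with good parts $a,a,b,b,c,c$. For them we use the recursion itself. For $J\subset I$, put $M_J=\bigoplus_{j\in J}M_j$.

\begin{lem}\label{lem:six}
In type $D$ with $2\leq r\leq6$, the class $\ev_\lambda(y_\lambda)$ is an integral combination of products
\begin{equation}\label{eq:prod}
\dc{d(V)}\{w(V)\}^\varepsilon\prod_k\br{M_{J_k}},\qquad\varepsilon\in\{0,1\},
\end{equation}
where the sets $J_k$ are pairwise disjoint.
\end{lem}
\begin{proof}
We first show that, for any given $i$, such a product is a multiple of one in which no $J_k$ contains $i$. Because of the first factor, we may compute on $\ker d(V)$. There, \eqref{eq:w} gives
\begin{equation}\label{eq:compl}
\br{N}=\{w(V)\}\br{N'}\qquad\text{if }V^{\mathrm g}=N\oplus N'.
\end{equation}
Factors $\br{M_J}$ with $\dim M_J\leq1$ are constants, and we discard them. If a single factor remains and involves $i$, we apply \eqref{eq:compl}. Two factors of dimension $3$ have product $\{w(V)\}$. In every other case with at least two factors, one of them is $\br{P}$ with $\dim P=2$. Let $\br{N}$ be another, and write $V^{\mathrm g}=P\oplus N\oplus N''$. Since $w(P)=0$ on $\ker d(P)$, we have
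$$\br{P}\br{N}=\{w(V)\}\br{P}\br{N''}.$$
If $\dim N''\leq1$, this reduces us to a single factor. Otherwise $P$, $N$ and $N''$ all have dimension $2$. The product is then a multiple of the product of any two of $\dc{d(P)}$, $\dc{d(N)}$, $\dc{d(N'')}$, and we choose two which avoid $i$.

We now argue by induction on $|\lambda|$, using the second assertion of Theorem \ref{thm:main}. By Lemma \ref{lem:pair}, we may assume that $\lambda$ has no bad parts. The classes $\dc{d(V)}$ and $\{w(V)\}$ are evaluations of the symbols
$$\dc{\textstyle\sum_jd_j}\qquad\text{and}\qquad\{\textstyle\sum_{j<k}(d_j,d_k)\}\textstyle\prod_j\omega_j.$$
These do not depend on $\lambda$ and are fixed by every $\sigma_i$, so they factor out of each term of \eqref{eq:rec}. In a term with index $i$, write the class for the smaller partition in terms of products avoiding $i$.

Multiplication by $m_i-2+\br{M_i}$ preserves the form \eqref{eq:prod}. If $\lambda^{ii}$ has no good parts, its class is an integer and $\br{M_i}=\dc{d(V)}$, so this term also has the required form. In the last sum of \eqref{eq:rec}, the map $\sigma_i$ changes at most one factor, which becomes $\br{M_J\oplus x}$. If there is no such factor, take $J=\emptyset$, noting that $\br{x}=1$. We have
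$$\int\br{N\oplus x}=\br{N},\qquad\int\br{N\oplus x}\br{M\oplus x}=\br{N\oplus M}.$$
Indeed, by \eqref{eq:w} the class $\br{N\oplus x}$ is $\{w(N)+(d(N),x)\}$ if $\dim N$ is even, and $\dc{d(N)+x}\{w(N)\}$ if $\dim N$ is odd. Both identities follow, because $\int\{(\chi,x)\}=\dc{\chi}$ and integration against $\dc{\chi+x}$ substitutes $\chi$ for $x$. Therefore
$$\int\big(1+\br{M_i\oplus x}-\br{M_i}\big)\br{M_J\oplus x}=\br{M_J}+\br{M_{J\cup\{i\}}}-\br{M_J}\br{M_i}.$$
The sets of indices remain disjoint, which completes the induction.
\end{proof}

In the remaining cases, every $M_J$ has dimension or codimension at most $2$ in $V^{\mathrm g}$. If $\dim M_J\leq2$, the multipliers of $\br{M_J}$ are zero. If the codimension is at most $2$, they become zero on $F$ by \eqref{eq:compl}. So all products \eqref{eq:prod} pull back to $F$-sets with zero multipliers. By Lemma \ref{lem:six} and Theorem \ref{thm:main}, the same holds for $Y_e$. This proves Theorem \ref{thm:crit}. \qed

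\end{document}
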